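\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Sharp bounds on Majoron emitting double beta decay in the
SU(3)$_L$ and SU(4)$_L$ gauge models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coupling $g_{\rm eff}$ that drives Majoron emitting double beta decay is
bounded in SU(3)$_C\otimes$SU($N$)$_L\otimes$U(1) models, $N=3,4$, with the
charged antilepton in the lepton multiplet and light neutrinos. For $N=3$ a
Nambu-Goldstone boson that carries lepton number has $g_{\rm eff}=0$ at tree
level, whatever the scalar sector. For $N=4$ it has
$g_{\rm eff}<1.5\times10^{-13}$, given scalars of tensor rank at most two and
new gauge bosons above 1 TeV. If the leptons couple to a single sextet or
decuplet, the neutrino coupling matrix $g$ of every neutral scalar obeys
$g_{\rm eff}\le 2m_e\|g\|/(m_\tau-m_\mu)$, and the constant is optimal. With
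standard cosmology this gives $g_{\rm eff}<6.2\times10^{-8}$, about two orders
of magnitude below the best direct limit.
\end{abstract}
\pacs{PACS numbers: 23.40.Bw, 12.60.Cn, 12.60.Fr, 14.80.Va}

Two neutrino double beta decay is now measured well enough for small
distortions of its electron spectrum to be searched for. One such distortion
would signal the mode $\beta\beta_{\rm M}$,
\begin{equation}
(Z,A)\rightarrow(Z+2,A)+2e^-+J,
\end{equation}
where $J$ is a light neutral boson, the Majoron. No signal has been found. For
$^{136}$Xe the EXO-200 experiment \cite{EXO} gives
$T_{1/2}>4.3\times10^{24}$ yr for the spectral index $n=1$ and
$T_{1/2}>6.3\times10^{23}$ yr for $n=3$, at 90\% C.L. The corresponding limits
on the effective Majoron-neutrino coupling are
\begin{equation}
g_{\rm eff}<(0.4\mbox{--}0.9)\times10^{-5}\quad(n=1),\qquad
g_{\rm eff}<0.01\quad(n=3). \label{exo}
\end{equation}
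For $n=1$, supernova arguments reach down to about $3\times10^{-7}$
\cite{Kach}.

The two indices belong to different kinds of boson. The ordinary Majoron
\cite{Chik,Gelm} is the Nambu-Goldstone boson of broken lepton number. It has
$n=1$, as does a scalar that is light without being a Nambu-Goldstone boson
\cite{Bame}. The charged Majoron of Burgess and Cline \cite{Burg} carries two
units of an unbroken lepton number and comes from the breaking of another
symmetry. It has $n=3$.

Pisano and Sharma \cite{PS} proposed that both kinds occur in the models based
on
\[
G_0=\mbox{SU(3)}_C\otimes\mbox{SU}(N)_L\otimes\mbox{U(1)}_X,
\]
with $N=3$ \cite{PPF,Foot} or $N=4$ \cite{SU4}. From the data of the time they
obtained $g_{\rm eff}<0.18$ for the charged Majoron and
$g_{\rm eff}<2.3\times10^{-4}$ for the ordinary one. Montero, Pires and Pleitez
\cite{MPP} later found that the ordinary Majoron of the minimal $N=3$ model is
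excluded by the invisible width of the $Z$. They restored it by adding a gauge
singlet, in the manner of Schechter and Valle \cite{SV}, and pointed out
further emission graphs. Majorons that escape the $Z$ width are also known in
the $N=3$ model whose charged antileptons are gauge singlets \cite{Pires}, which
is not considered here. To our knowledge, no limits on $g_{\rm eff}$ stronger
than the model independent ones have been derived for the models of
Refs.~\cite{PS,MPP}.

We show that the gauge structure gives much stronger limits: 1) the coupling of
a charged Majoron vanishes for $N=3$ and is bounded by the neutrino mass for
$N=4$, Eq.~(\ref{CM}); 2) with one sextet or decuplet, the couplings of any
neutral scalar obey the optimal inequalities (\ref{I1})--(\ref{I3}), which
contain only the charged lepton masses; 3) emission through bilepton exchange
is bounded together with $g_{\rm eff}$, Eq.~(\ref{eps}); 4) the $N=4$ model has
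an ordinary Majoron compatible with the $Z$ width without any gauge singlet
scalar, and its coupling is given in closed form by Eq.~(\ref{closed}).
Couplings are taken at tree level unless otherwise stated.

Let us fix the class of models. They are renormalizable, and the left-handed
leptons form three multiplets
\begin{equation}
\Psi_a=(\nu_a,l_a,l_a^c)^T\sim({\bf1},{\bf3},0)\quad\mbox{or}\quad
\Psi_a=(\nu_a,l_a,\nu_a^c,l_a^c)^T\sim({\bf1},{\bf4},0),
\end{equation}
$a=e,\mu,\tau$. The only other colorless fermions allowed are gauge singlet
neutrinos, in any number. Their Dirac masses can reproduce any pattern of
three-neutrino oscillations. All neutral leptons are assumed to have masses at
or below the eV scale. The leptobaryon number $F=L+B$ acts on each $\Psi_a$ as
diag$(1,1,-1)$ or diag$(1,1,-1,-1)$. By a unitary change of family basis we
take the $l_a$ to be mass eigenstates.

In two-component notation, the coupling of a canonically normalized neutral
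scalar $J$, real or complex, to the active neutrinos is
\begin{equation}
{\cal L}=-\frac12\sum_{a,b}g_{ab}\,\nu_a\nu_b\,J+\mbox{H.c.},\qquad g=g^T.
\end{equation}
For neutrinos far lighter than the Fermi momentum, the effective coupling used
in Refs.~\cite{EXO,PS,Hirs} for both spectral indices is
$g_{\rm eff}=|g_{ee}|$.

Consider first the charged Majoron, with arbitrary scalars and an arbitrary
potential. Here $F$ is conserved and unbroken, and $J$ is the Nambu-Goldstone
boson of an exact internal symmetry, with $Q=0$ and $F=-2$. As in
Ref.~\cite{Burg}, its couplings follow from the action of the broken generator
on the fermion mass matrix. The point is that $G_0$ leaves almost no freedom in
that action.

Collect the scalars in a real vector $\Phi$ with kinetic term
$\frac12(D\Phi)^2$ and vacuum value $v$. The continuous internal symmetries form
a compact Lie algebra in which the gauge algebra is an ideal. Every generator
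is therefore the sum of a gauge generator and a global one that commutes with
$G_0$. In particular $F=T+{\cal F}$, with $T$ gauged and ${\cal F}$ global. By
Schur's lemma a global generator acts on the $\Psi_a$ as a matrix in family
space and does not mix them with other fermions. Since $F$ and $T$ are the same
for all families, ${\cal F}$ is a multiple of the identity on the $\Psi_a$.

Because $Qv=Fv=0$, the direction of $J$ in field space can be written as
$j=Yv$, where $Y$ is a complex combination of generators with $[Q,Y]=0$ and
$[F,Y]=-2Y$. Thus
\begin{equation}
\Phi=v+\frac{Jj+J^*j^*}{|j|}+\cdots,
\end{equation}
and $j$ is orthogonal to the directions absorbed by the gauge bosons. The
global part $K$ of $Y$ satisfies $[{\cal F},K]=-2K$. The left-hand side
vanishes on the $\Psi_a$, so $K$ vanishes on them too.

The gauge part of $Y$ must be neutral and have $F=-2$. For $N=3$ the three
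charges in the multiplet are distinct, so the neutral generators are diagonal
and have $F=0$. For $N=4$ the only candidate is the generator $E$ represented
on the quartet by the matrix unit $E_{31}$. Hence
\begin{equation}
Y=K\quad(N=3),\qquad Y=K+cE\quad(N=4).
\end{equation}
Let ${\cal M}$ be the mass matrix of the left-handed fermions. Invariance of the
Lagrangian under $Y$ makes the Yukawa matrix of $J$ equal to
$-(Y^T{\cal M}+{\cal M}Y)/|j|$. Its $\nu\nu$ block receives nothing from $K$,
and we find
\begin{equation}
g_{ab}=0\quad(N=3),\qquad
g_{ab}=-\frac{c}{|j|}\left({\cal M}_{\nu_a\nu^c_b}+{\cal M}_{\nu_b\nu^c_a}\right)
\quad(N=4). \label{gCM}
\end{equation}
In particular the sextet component $\sigma_1^0$ of Ref.~\cite{PS}, which does
couple to $\nu\nu$, is not a charged Majoron when
$\langle\sigma_1^0\rangle=0$. If its mass is adjusted to be small, it is
emitted with $n=1$.

It remains to bound $|c|/|j|$ for $N=4$. Define $\gamma$ by
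$|\langle Ev,Kv\rangle|=|Ev|\,|Kv|\cos\gamma$. Orthogonality of $j=Kv+cEv$ to
$Ev$ gives $|c|=|Kv|\cos\gamma/|Ev|$ and $|j|=|Kv|\sin\gamma$, so that
\begin{equation}
\frac{|c|}{|j|}=\frac{\cot\gamma}{|Ev|}. \label{cj}
\end{equation}
The scale $|Kv|$ of the global breaking has dropped out.

Weak isospin keeps $\gamma$ away from zero. From
$[T_3,E^\dagger K]=\frac12E^\dagger K$ we have
\begin{equation}
\frac12\langle Ev,Kv\rangle=\langle ET_3v,Kv\rangle
-\langle K^\dagger v,E^\dagger T_3v\rangle .
\end{equation}
On the scalars, $K$ and $E$ are complex combinations of real antisymmetric
matrices, so $K^\dagger=-K^*$ and $E^\dagger=-E^*$. Since $v$ is real and
$T_3v$ is imaginary, $|K^\dagger v|=|Kv|$ and $|E^\dagger T_3v|=|ET_3v|$. The
Schwarz inequality then gives
\begin{equation}
\cos\gamma\le\frac{4k\,|T_3v|}{|Ev|}=2\sqrt2\,k\,\frac{M_3}{M_E}\equiv\xi .
\label{xi}
\end{equation}
Here $k$ is the operator norm of $E$ on the scalars. With $g_L$ the gauge
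coupling, $M_E=g_L|Ev|/\sqrt2$ is the mass of the gauge boson of $E$, and
$M_3=g_L|T_3v|$ equals $M_Z\cos\theta_W\simeq80$ GeV up to the small mixing of
the $Z$ with the heavy bosons.

Finally,
$|{\cal M}_{\nu_e\nu_e^c}|^2\le({\cal M}^\dagger{\cal M})_{\nu_e\nu_e}
=\sum_i|U_{ei}|^2m_i^2\equiv m_\beta^2$, where $m_\beta<0.45$ eV is the mass
measured in tritium decay \cite{KATRIN}. For $\xi<1$,
Eqs.~(\ref{gCM})--(\ref{xi}) yield
\begin{equation}
g_{\rm eff}\le\frac{\sqrt2\,g_L\,m_\beta}{M_E}\,\frac{\xi}{\sqrt{1-\xi^2}} .
\label{CM}
\end{equation}
Tensors of rank at most two contain spins at most one under the SU(2) generated
by $E$ and $E^\dagger$, so $k\le\sqrt2$ for any number of them. With
$g_L=0.65$ and $M_E\ge1$ TeV we get $\xi<0.33$ and
\begin{equation}
g_{\rm eff}<1.5\times10^{-13}.
\end{equation}
This is nearly eleven orders of magnitude below the $n=3$ limit in
Eq.~(\ref{exo}).

We turn to emission with $n=1$. Now $J$ is any neutral scalar, and $F$ may be
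conserved, spontaneously broken or explicitly broken. A pair of lepton
multiplets can couple only to a symmetric or an antisymmetric tensor. As in
Refs.~\cite{PS,MPP}, we suppose that just one symmetric tensor $S$, the sextet
or the decuplet, does so:
\begin{equation}
{\cal L}_Y=-\frac12\sum_{a,b}\Psi_a^i\Psi_b^j
\Big(G_{ab}S_{ij}+\sum_rA^r_{ab}P^r_{ij}\Big)+\mbox{H.c.} \label{yuk}
\end{equation}
The matrix $G$ is symmetric and the $A^r$ are antisymmetric. There may be any
number of antisymmetric tensors $P^r$, which for $N=3$ are triplets. The
remaining scalars and the potential are arbitrary.

Write $u=\langle S_{2N}\rangle$, and let $\theta$ be the coefficient of $J$ in
the expansion of $S_{11}$ in mass eigenstates. The charged lepton mass term is
$-l^c_aM_{ab}l_b$, with the known decomposition \cite{Foot,LiuNg} into symmetric
and antisymmetric parts,
\begin{equation}
M=uG+A,\qquad A^T=-A,\qquad\mbox{while}\qquad g=\theta G. \label{MG}
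\end{equation}
An antisymmetric $3\times3$ matrix has singular values $(a_0,a_0,0)$, so the
observed masses require $u\ne0$. In our basis $M_{ab}=R_{ab}m_b$, with $R$
unitary. Therefore
\begin{equation}
g_{ab}=\frac z2\,(R_{ab}m_b+R_{ba}m_a),\qquad z=\frac\theta u. \label{master}
\end{equation}
The whole scalar sector enters through the one number $z$.

Let $\|g\|$ be the largest singular value of $g$, and put
$\Delta=m_\tau-m_\mu$. For every $z$ and every unitary $R$,
\begin{eqnarray}
g_{\rm eff}&\le&\frac{2m_e}{\Delta}\,\|g\|\simeq6.12\times10^{-4}\,\|g\|,
\label{I1}\\
g_{\rm eff}^2&\le&\frac{m_e^2}{m_e^2+\Delta^2/2}\;{\rm Tr}\,g^\dagger g,
\label{I2}\\
\frac{g_{\rm eff}^2}{m_e^2}&\le&\frac{|g_{\mu\mu}|^2}{m_\mu^2}
+\frac{4\left(|g_{e\tau}|^2+|g_{\mu\tau}|^2\right)}{\Delta^2}. \label{I3}
\end{eqnarray}

To prove these, note first that
\begin{equation}
g_{\rm eff}=|z|\,m_e|R_{ee}|\le|z|\,m_e. \label{gee}
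\end{equation}
We use two standard facts about the decreasingly ordered singular values $s_i$
of any two square matrices of the same size \cite{Mirsky}:
\[
|s_i(M)-s_i(A)|\le\|M-A\|,\qquad
\sum_i[s_i(M)-s_i(A)]^2\le{\rm Tr}\,(M-A)^\dagger(M-A).
\]
Since $g=z(M-A)$, they give
\begin{eqnarray}
\|g\|&\ge&|z|\max(|m_\tau-a_0|,|m_\mu-a_0|)\ge|z|\Delta/2,\nonumber\\
{\rm Tr}\,g^\dagger g&\ge&|z|^2[(m_\tau-a_0)^2+(m_\mu-a_0)^2+m_e^2]
\ge|z|^2(\Delta^2/2+m_e^2).\nonumber
\end{eqnarray}
Together with Eq.~(\ref{gee}), these prove Eqs.~(\ref{I1}) and (\ref{I2}).

For the third inequality, unitarity allows us to set
\[
\delta^2=1-|R_{\tau\tau}|^2=|R_{e\tau}|^2+|R_{\mu\tau}|^2
=|R_{\tau e}|^2+|R_{\tau\mu}|^2 .
\]
By Eq.~(\ref{master}), the vector $(g_{e\tau},g_{\mu\tau})$ is $z/2$ times the
sum of a vector of length $m_\tau\delta$ and one of length at most
$m_\mu\delta$. Its length is thus at least $|z|\delta\Delta/2$. Unitarity also
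gives
\[
|R_{ee}|^2\le1-|R_{e\mu}|^2=|R_{\mu\mu}|^2+|R_{\tau\mu}|^2
\le|R_{\mu\mu}|^2+\delta^2 .
\]
Multiplying by $|z|^2$ and using $g_{\mu\mu}=zR_{\mu\mu}m_\mu$, we obtain
Eq.~(\ref{I3}).

None of the constants can be lowered. When some $\langle P^r_{2N}\rangle$ is
nonzero, as in the model of Ref.~\cite{MPP}, every unitary $R$ is realized by a
suitable choice of $G$ and $A^r$. Let $R$ be a rotation by an angle $\omega$ in
the $\mu\tau$ plane. Then
\begin{equation}
g=z\left(\begin{array}{ccc}
m_e&0&0\\
0&m_\mu\cos\omega&\frac12\Delta\sin\omega\\
0&\frac12\Delta\sin\omega&m_\tau\cos\omega
\end{array}\right).
\end{equation}
This gives equality in Eq.~(\ref{I3}) for all $\omega$, and in Eqs.~(\ref{I1})
and (\ref{I2}) for $\omega=\pi/2$. Nor can the restriction to one symmetric
tensor be dropped. A second one with vanishing vacuum value could add an
arbitrary symmetric matrix to $g$ without changing $M$.

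The inequalities survive all loop corrections with a single Yukawa vertex on
the open lepton line. Gauge vertices are family blind, so such a graph is
proportional to $G$ or to some $A^r$, and only $G$ can contribute to a
symmetric matrix. Equation (\ref{MG}) then holds with corrected values of $u$,
$\theta$ and $A$. A similar argument was applied to neutrino masses in
Ref.~\cite{FH}. Loop graphs with more Yukawa vertices on the lepton line are not
covered, and they can matter if the lepton Yukawa couplings are large.

Any limit on the overall strength of the scalar-neutrino interaction thus
becomes a limit on $g_{\rm eff}$ that is more than 1600 times stronger. A
conservative limit of this kind comes from the early universe. Nucleosynthesis
and Planck data require a new species that couples to neutrinos, and is in
equilibrium with them, to be heavier than 3.7 MeV at 95\% C.L. \cite{Sabti}.
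This exceeds the energy released by $^{76}$Ge or $^{136}$Xe, so the emitted $J$
must be out of equilibrium when the neutrinos decouple.

The usual rate estimate suffices. Diagonalize $g$ and keep only the neutrino
with coupling $\|g\|$. Neglecting masses and putting $x=-t/s$, the squared
amplitude for its annihilation with its antineutrino into two scalars is
$\|g\|^4(1-x)/x$ for complex $J$ and $\|g\|^4(1-2x)^2/[x(1-x)]$ for real $J$.
The range $0.05<x<0.95$ alone gives $\sigma>\|g\|^4/(16\pi s)$ in both cases.
With Boltzmann statistics, the number of reactions per unit volume and time
then exceeds $(T^2/4\pi^2)^2\|g\|^4/8\pi$. Dividing by the equilibrium density
$T^3/\pi^2$ and by the expansion rate $H=5.44\,T^2/M_{\rm Pl}$, we have
\begin{equation}
\frac\Gamma H>\frac{\|g\|^4M_{\rm Pl}}{5.44\times128\pi^3\,T}
\simeq19\left(\frac{\|g\|}{10^{-4}}\right)^4\frac{3\ \mbox{MeV}}{T}.
\end{equation}
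If the mass of $J$ is not negligible at these temperatures, inverse decays are
faster still. For a standard thermal history we may therefore take
$\|g\|<10^{-4}$, and Eq.~(\ref{I1}) gives
\begin{equation}
g_{\rm eff}<6.2\times10^{-8}. \label{num}
\end{equation}

This lies a factor of about 65 to 145 below the direct limit (\ref{exo}), and
also below the supernova limit. With the nuclear matrix elements used in
Ref.~\cite{EXO}, the partial half-life of $^{136}$Xe for emission from the
neutrino line exceeds $10^{28}$ yr. The stronger cosmological limits that hold
for a massive $J$ come from inverse decays, whose rate is proportional to
${\rm Tr}\,g^\dagger g$. They are sharpened in the same way by Eq.~(\ref{I2}).

Equation (\ref{I3}) is suited to laboratory data, because it omits the poorly
known $g_{\tau\tau}$. For example, the meson and lepton decay limits
$|g_{e\alpha}|^2<5.5\times10^{-6}$ and $|g_{\mu\alpha}|^2<4.5\times10^{-5}$ of
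Ref.~\cite{Lessa} give $g_{\rm eff}<3.3\times10^{-5}$, in the normalization of
that reference. This is weaker than Eq.~(\ref{exo}), but it needs neither
cosmology nor nuclear matrix elements.

The scalar can also be emitted from a vertex joining the $W$ to the singly
charged bilepton $V$ \cite{MPP}. This graph has no Yukawa coupling, yet it does
not escape the bound. Suppose that the scalars other than $S$ are singlets,
fundamentals or antisymmetric tensors. They do not contribute to the vertex,
because the product of generators $E_{12}E_{1N}$ vanishes on them. The kinetic
term ${\rm Tr}\,(DS)^\dagger(DS)$ contains
\begin{equation}
g_L^2\left(|S_{11}W^++uV^+|^2+|S_{11}V^-+uW^-|^2\right).
\end{equation}
Hence $g_L|u|\le M_W$, and the vertex is $2g_L^2u^*\theta\,JW^+V^-+{\rm H.c.}$

At order $M_V^{-2}$ this couples the usual quark current to a right-handed
electron current. In the notation of Ref.~\cite{Cepe}, the strength relative to
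the Fermi interaction is $\epsilon_{RL}J/m_p$. The bilepton vertex supplies a
factor $|R_{ee}|$, and with $\theta=zu$ and Eq.~(\ref{gee}) we obtain
\begin{equation}
|\epsilon_{RL}|=\frac{2g_L^2m_p|u\theta R_{ee}|}{M_V^2}
\le\frac{2m_p}{m_e}\,\frac{M_W^2}{M_V^2}\,g_{\rm eff}. \label{eps}
\end{equation}
For $M_V\ge1$ TeV, Eq.~(\ref{num}) gives $|\epsilon_{RL}|<1.5\times10^{-6}$,
whereas the experimental sensitivity is of order $10^{-4}$ \cite{Cepe}.

Graphs with charged scalars attached to the quark lines depend on the quark
Yukawa couplings, and we do not bound them numerically. Those that end on a
doubly charged scalar carry an electron coupling of modulus $m_e|R_{ee}/u|$, in
place of the coupling of order one assumed in Ref.~\cite{MPP}.

We now come to the width of the $Z$. For $N=3$ a gauge singlet had to be added
\cite{MPP}. For $N=4$ the decuplet already contains a neutral weak isosinglet
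with $F=2$, namely $S_{33}$. Take the usual scalars \cite{SU4}, which are $S$
and four quartets $\chi_1,\dots,\chi_4$ with $X=0,1,0,-1$. We have
$F={\rm diag}(1,1,-1,-1)+{\cal F}$, where ${\cal F}=-1,-1,1,1$ on the quartets
and ${\cal F}=0$ on $S$. Consider the $F$ conserving configuration
\begin{equation}
\chi_i^{\,j}=w_i\delta_i^j,\qquad S_{24}=S_{42}=u, \label{vac}
\end{equation}
with all other entries zero and $w_i,u>0$. We have neglected
$\langle S_{13}\rangle$, which is smaller than $u$ by the ratio of neutrino to
charged lepton masses.

In the most general $F$ invariant potential, the terms containing $S$ are
$\chi_1^TS\chi_3$, $\chi_2^TS\chi_4$, $\det S$ and their conjugates, together
with $|S\chi_i|^2$, $\chi_i^\dagger\chi_i{\rm Tr}\,S^\dagger S$,
${\rm Tr}\,S^\dagger S$, its square, and ${\rm Tr}\,(S^\dagger S)^2$.
Stationarity at (\ref{vac}) removes the first of them. Expanding the others to
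second order, one sees that $S_{11}$ and $S_{33}^*$ mix only with each other,
and only through
\begin{equation}
\kappa\det S+\mbox{H.c.}=-\kappa u^2(S_{11}S_{33}-S_{13}^2)+\mbox{H.c.}+\cdots
\end{equation}
Up to phases, the lighter state is $J=S_{33}^*\cos\alpha+S_{11}\sin\alpha$. If
its mass is $m$ and that of the heavier state is $M_+$, then
$|\kappa|u^2=(M_+^2-m^2)\sin\alpha\cos\alpha$. Here $A=0$, so $R$ is diagonal
and $g_{\rm eff}=m_e\sin\alpha/u$. Eliminating $u$, we arrive at
\begin{equation}
g_{\rm eff}=m_e\left(\frac{|\kappa|\tan\alpha}{M_+^2-m^2}\right)^{1/2}.
\label{closed}
\end{equation}

Neglecting mixing among the neutral gauge bosons, $Z\to JJ^*$ counts as
$2\sin^4\alpha$ neutrino species. The measured number $2.9963\pm0.0074$
\cite{Janot} allows $2\sin^4\alpha<0.011$ at two standard deviations, that is,
$\tan\alpha<0.29$. Hence, with no cosmological input,
\begin{equation}
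g_{\rm eff}<2.8\times10^{-7}\,\sqrt{|\kappa|}\;\frac{1\ \mbox{TeV}}{M_+}.
\label{lab}
\end{equation}
This is below the direct limit whenever $M_+>70\sqrt{|\kappa|}$ GeV.

To see that stable vacua of this kind exist, take
\begin{eqnarray}
{\cal V}&=&\lambda\sum_{i\le j}|\chi_i^\dagger\chi_j-w_i^2\delta_{ij}|^2
+\lambda\sum_{i<j}\Big|(\chi_1^i\chi_3^j-\chi_1^j\chi_3^i)^*
+\frac{w_1w_3}{w_2w_4}\,\epsilon_{ijkl}\chi_2^k\chi_4^l\Big|^2\nonumber\\
&&+\lambda({\rm Tr}\,S^\dagger S-2u^2)^2
+\mu^2\,{\rm Tr}\,\tilde S^\dagger\tilde S-b\,|S\chi_3|^2
+\kappa(\det S+\mbox{H.c.}),
\end{eqnarray}
where
$\tilde S=S-u(\chi_2^*\chi_4^\dagger+\chi_4^*\chi_2^\dagger)/(w_2w_4)$ and
$\epsilon_{1234}=1$. The parameters are positive and satisfy
\[
u\le w_2,w_4,\qquad\lambda u^2\le\mu^2\le\lambda w_3^2/3,\qquad
bw_3^2\le\mu^2,\qquad2\kappa u^2<\mu^2 .
\]
At the point (\ref{vac}) all the squares vanish and $S$ has rank two, so the
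point is stationary.

Of the 32 real quartet components, 15 are gauge directions. The first line of
${\cal V}$ is positive on the other 17, which are the 16 Gram variables and the
phase of $\det(\chi_1,\dots,\chi_4)$. The $\mu^2$ term is positive on all of
$\tilde S$. In a gauge with $\chi_3$ along the third axis, the last two terms
affect at second order only $S_{11}$ and the $S_{i3}$. For $S_{34}$ the
relevant form is
\[
2\mu^2\Big|S_{34}-\frac u{w_2}\chi_2^{3*}\Big|^2+\lambda w_3^2|\chi_2^3|^2
-bw_3^2|S_{34}|^2 .
\]
It is positive because $bw_3^2\le\mu^2$ and
$\lambda w_3^2>2\mu^2u^2/w_2^2$. The same holds for $S_{23}$, with the labels 2
and 4 exchanged. The form for $S_{13}$ is at least
$(\mu^2-2\kappa u^2)|S_{13}|^2$. There remains the mass matrix of
$(S_{11},S_{33}^*)$,
\begin{equation}
\left(\begin{array}{cc}\mu^2&-\kappa u^2\\-\kappa u^2&\mu^2-bw_3^2
\end{array}\right).
\end{equation}
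Its lower eigenvalue $m^2$ changes sign at $bw_3^2=\mu^2-\kappa^2u^4/\mu^2$,
where $\tan\alpha=\kappa u^2/\mu^2$.

Near this value of $b$ all other physical scalars are massive. Eliminating them
by the implicit function theorem leaves the potential
$m^2|J|^2+\lambda_J|J|^4+\cdots$. To find the sign of $\lambda_J$, set
$\kappa=0$ and $b=\mu^2/w_3^2$, and write $d_i=\chi_i^\dagger\chi_i-w_i^2$ and
$y={\rm Re}\,\tilde S_{24}$. Apart from nonnegative terms, the potential at
order $|J|^4$ is
\[
\lambda(d_2^2+d_3^2+d_4^2)-b\,d_3|J|^2+2\mu^2y^2
+\lambda\Big(|J|^2+4uy+\frac{2u^2d_2}{w_2^2}+\frac{2u^2d_4}{w_4^2}\Big)^2 .
\]
Minimizing over $y$ and the $d_i$ gives
\begin{equation}
\lambda_J\ge\lambda\left[1+\frac{8\lambda u^2}{\mu^2}+\frac{4u^4}{w_2^4}
+\frac{4u^4}{w_4^4}\right]^{-1}-\frac{b^2}{4\lambda}
\ge\frac\lambda{17}-\frac\lambda{36}>0 .
\end{equation}
By continuity, $\lambda_J$ stays positive for small $\kappa>0$.

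There is thus a local minimum on each side of the transition. For small
$m^2>0$, $F$ is conserved and $J$ is a light scalar with $F=-2$. For small
$m^2<0$, $J$ acquires a small vacuum value and its phase is an ordinary
Majoron; Eq.~(\ref{closed}) then refers to the complex field formed by the
Majoron and its light partner. In both cases the emission has $n=1$ and
$g_{\rm eff}\ne0$, and the contribution to the $Z$ width is of order
$\kappa^4$. As in other models with $n=1$ \cite{Burg}, the smallness of $|m^2|$
is a tuning.

In summary, a charged Majoron has no tree level coupling to the active
neutrinos in the SU(3)$_L$ models. In the SU(4)$_L$ models its coupling obeys
Eq.~(\ref{CM}), which gives $1.5\times10^{-13}$ for the usual scalar
representations and $M_E\ge1$ TeV. The earlier limit for these models was 0.18,
and the present direct limit is 0.01. For the ordinary Majoron, and any other
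neutral scalar, one sextet or decuplet ties $g_{\rm eff}$ to the electron mass
through the optimal inequalities (\ref{I1})--(\ref{I3}). With a standard
thermal history they give $g_{\rm eff}<6.2\times10^{-8}$, against the earlier
$2.3\times10^{-4}$ and the present $(0.4$--$0.9)\times10^{-5}$. In the
SU(4)$_L$ model with four quartets and a decuplet, Eq.~(\ref{lab}) holds
independently of cosmology.

These bounds give future searches a definite meaning for the $G_0$ models.
Emission from the neutrino line at a rate near the present sensitivity would
require a second sextet or decuplet, heavier or additional leptons, lepton
Yukawa couplings large enough for loops to dominate, or a departure from
standard cosmology.

\end{document}
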